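\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Add}{Add}
\newcommand{\spec}{\mathfrak{sp}_{\mathfrak i}}
\newcommand{\fri}{\mathfrak{i}}
\newcommand{\p}{\mathcal{P}}
\newcommand{\bbM}{\mathbb{M}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\ktwo}{{}^{\kappa}2}

\begin{document}

\title{Prescribing the spectrum of strong independence}
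\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\spec(\mu,\kappa)$ be the set of sizes of $(\mu,\kappa)$-maximal independent families, and let $\fri_\mu(\kappa)$ be its least element. For regular uncountable $\kappa$, the set $\spec(\kappa,\kappa)$ lies in the interval $(\kappa,2^\kappa]$. We show that:
\begin{enumerate}
\item If GCH holds, $\kappa$ is supercompact and $\cf(\lambda)>\kappa$, then \emph{every} set of cardinals in $(\kappa,\lambda]$ equals $\spec(\kappa,\kappa)$ in a forcing extension with $2^\kappa=\lambda$ and the same cardinals $\geq\kappa$. In particular, $\kappa^+<\fri_\kappa(\kappa)<2^\kappa$ is consistent, and the spectrum can be infinite.
\item If $\mu$ is indestructibly supercompact, then $\spec(\mu,\kappa)\neq\emptyset$ exactly when $\cf(\kappa)\geq\mu$.
\item The inequality $\fri_\kappa(\kappa)<2^\kappa$ has greater consistency strength than a measurable cardinal.
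\end{enumerate}
The first two results answer questions of Eskew and Fischer.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines which sets of cardinals can occur as the spectrum of strong independence. Let $\mu\leq\kappa$ be uncountable, with $\mu$ regular. A family of subsets of $\kappa$ is \emph{$\mu$-free} if $\bigcap\mathcal A_0\setminus\bigcup\mathcal A_1\neq\emptyset$ for all disjoint subfamilies $\mathcal A_0,\mathcal A_1$ of size $<\mu$. Following Eskew and Fischer~\cite{EF}, we call it a \emph{$(\mu,\kappa)$-maximal independent family}, or \emph{$(\mu,\kappa)$-mif}, if it is maximal among $\mu$-free families and all these Boolean combinations have size $\kappa$. The set of sizes of such families is $\spec(\mu,\kappa)$, and its minimum is $\fri_\mu(\kappa)$. Strong independence is the case $\mu=\kappa$.

Kunen~\cite{Kunen} proved that the existence of these families is equiconsistent with a measurable cardinal. Eskew and Fischer began the study of their sizes. They obtained $\kappa^+<\fri_{\omega_1}(\kappa)<2^\kappa$ from a measurable cardinal. From stronger hypotheses they obtained a spectrum with at least two elements, and a cardinal $\kappa$ with $\spec(\mu,\kappa)\neq\emptyset$ for two uncountable $\mu$. For strong independence they realized certain spectra of the form $\{2^\kappa\}$, and they stated the consistency of $\{\kappa^+,2^\kappa\}\subseteq\spec(\kappa,\kappa)$ with $\kappa^+<2^\kappa$, in both cases from a supercompact cardinal. Their first three questions ask whether $\kappa^+<\fri_\kappa(\kappa)<2^\kappa$ is consistent, what the possible spectra are and whether they can be infinite, and whether one $\kappa$ can serve infinitely many $\mu$. Later, Ryan-Smith~\cite{RS} constructed models with proper classes of maximal families. Those families have the size of the full power set, and to our knowledge the three questions have remained open.

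Our main result, proved in Section~\ref{sec.spectrum}, answers the first question and settles the second for $\mu=\kappa$ (see Theorem~\ref{main}):

\begin{thm*}
Assume GCH. Let $\kappa$ be supercompact, let $\lambda$ be a cardinal with $\cf(\lambda)>\kappa$, and let $S$ be any set of cardinals in $(\kappa,\lambda]$. There is a forcing extension preserving all cardinals and cofinalities $\geq\kappa$ in which $\kappa$ is inaccessible, $2^\kappa=\lambda$, and
$$\spec(\kappa,\kappa)=S.$$
\end{thm*}

The conditions on $\lambda$ and $S$ are necessary. There is no closure requirement on $S$, its members may have any cofinality, and it may omit $2^\kappa$. By contrast, for finite Boolean combinations $2^\kappa$ always belongs to the spectrum~\cite{FM}. For the corresponding realization problem on $\omega$, see Fischer and Shelah~\cite{FS}.

Section~\ref{sec.ideals} recalls the connection with saturated ideals. In Section~\ref{sec.indest} we consider indestructibility. By \cite[Theorem 18]{EF}, the statement $2^\kappa\in\spec(\kappa,\kappa)$ can be made indestructible under those $\kappa$-directed-closed forcings that keep $2^\kappa$ below a certain bound. We remove the bound and answer the third question (see Theorem~\ref{indest} and Corollary~\ref{many}):

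\begin{thm*}
If $\mu$ is indestructibly supercompact, then in every $\mu$-directed-closed extension, $2^\kappa\in\spec(\mu,\kappa)$ whenever $\cf(\kappa)\geq\mu$. Relative to infinitely many supercompact cardinals, it is consistent that a single $\kappa$ has $\spec(\mu,\kappa)\neq\emptyset$ for infinitely many $\mu$.
\end{thm*}

Sections~\ref{sec.thin} and~\ref{sec.count} develop the method by which we keep cardinals out of the spectrum. A $(\kappa,\kappa)$-mif of size $\theta$ yields an elementary embedding after $\theta$ Cohen subsets of $\kappa$ are added. We show in Theorem~\ref{count} that, over suitable models, $\theta$ can be recovered from the resulting power set of $\kappa$. It follows that $\theta$ must be one of the numbers anticipated by the preparatory forcing below $\kappa$, and we design that forcing to anticipate just the members of $S$.

In Section~\ref{sec.restr} we show that more than a measurable cardinal is needed (see Theorem~\ref{lower}):

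\begin{thm*}
If $\kappa>\omega$ and $\fri_\kappa(\kappa)<2^\kappa$, then GCH fails unboundedly often below $\kappa$, and there is a transitive set model of ZFC with a measurable cardinal.
\end{thm*}

This corrects \cite[Theorem 28]{EF}, where the inequality is derived from one measurable cardinal. It also affects the proof given there for $\{\kappa^+,2^\kappa\}\subseteq\spec(\kappa,\kappa)$; see Remark~\ref{sacks}. Section~\ref{sec.q} lists some problems that we leave open.

\section{Independent families and ideals}\label{sec.ideals}

Throughout, $\mu$ is regular and uncountable. A poset is $\mu$-closed if decreasing sequences of length $<\mu$ have lower bounds. The conditions of $\Add(\mu,\theta)$ are the partial functions from $\theta\times\mu$ to $2$ of size $<\mu$. We identify a generic filter with its union $g$, and for $u\subseteq\theta$ we write $g\res u$ for $g\res(u\times\mu)$. Given an array $\vec A=\langle A_{\xi,\nu}:\xi<\theta,\nu<\mu\rangle$ of subsets of $\kappa$ and $p\in\Add(\mu,\theta)$, let
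$$X_p=\{\alpha<\kappa:(\forall(\xi,\nu)\in\dom p)\ (\alpha\in A_{\xi,\nu}\leftrightarrow p(\xi,\nu)=1)\}.$$
For $B,C\subseteq\kappa$, we write $B\subseteq^*C$, and say that $C$ almost contains $B$, if $B\setminus C$ is bounded in $\kappa$.

The following facts are from \cite{Kunen} and \cite[Proposition 4, Lemma 5, Corollary 6, Lemma 9]{EF}.

\begin{lem}[Kunen, Eskew--Fischer]\label{basic}
If $\spec(\mu,\kappa)\neq\emptyset$, then $\cf(\kappa)\geq\mu$. If $\kappa$ is regular uncountable and $\theta\in\spec(\kappa,\kappa)$, then $\kappa$ is inaccessible, $\kappa<\theta\leq2^\kappa$, and $\Add(\kappa,\theta)$ embeds densely into $\p(\kappa)/\calI$ for some $\kappa$-complete ideal $\calI\supseteq[\kappa]^{<\kappa}$.
\end{lem}

Such an ideal is $\kappa^+$-saturated. Hence, if $g$ is $\Add(\kappa,\theta)$-generic, the generic ultrapower gives an elementary $j:V\to N\subseteq V[g]$ with critical point $\kappa$, where $N$ is transitive and closed under $\kappa$-sequences from $V[g]$ (see \cite[Chapter 22]{Jech}).

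\begin{defi}
An ideal $\calI$ on $\kappa$ \emph{fits} the array $\langle A_{\xi,\nu}:\xi<\theta,\nu<\mu\rangle$ if it is $\mu$-complete, $[\kappa]^{<\kappa}\subseteq\calI$, no $X_p$ is in $\calI$, and for every $B\in\p(\kappa)\setminus\calI$ there is $p$ with $X_p\setminus B\in\calI$.
\end{defi}

The next lemma is a form of \cite[Lemma 8]{EF}, which refines an argument of Kunen.

\begin{lem}\label{converse}
Let $\theta\geq\mu$ be a cardinal. If $\calI$ fits an array indexed by $\theta\times\mu$ and has a $\subseteq$-cofinal subset of size $\leq\theta$, then $\theta\in\spec(\mu,\kappa)$.
\end{lem}

\begin{proof}
Let $\{C_\xi:\xi<\theta\}$ be cofinal in $\calI$ and put $A'_{\xi,\nu}=A_{\xi,\nu}\setminus C_\xi$. Each Boolean combination $X'_p$ of the new array agrees with $X_p$ modulo $\calI$, so it has size $\kappa$. In particular the $A'_{\xi,\nu}$ are distinct. If $B\notin\calI$, choose $p$ and $\xi$ with $X'_p\setminus B\subseteq C_\xi$, and extend $p$ to $q$ by giving the value $1$ to an unused pair $(\xi,\nu)$. Then $X'_q\subseteq B$. So for every $B\subseteq\kappa$, either $B$ or its complement contains a Boolean combination, and the family is maximal.
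\end{proof}

\begin{lem}\label{name}
Suppose $\Add(\mu,\theta)$ forces that $\dot U$ is a $\mu$-complete ultrafilter on the algebra $\p(\kappa)^V$, disjoint from $([\kappa]^{<\kappa})^V$, such that $A_{\xi,\nu}\in\dot U$ iff $\dot g(\xi,\nu)=1$, for all $\xi<\theta$ and $\nu<\mu$. Then $\calI=\{B\subseteq\kappa:\ \Vdash B\notin\dot U\}$ fits $\vec A$.
\end{lem}

\begin{proof}
Clearly $\calI$ is a $\mu$-complete ideal including $[\kappa]^{<\kappa}$. It is forced that $X_p\in\dot U$ iff $p\subseteq\dot g$. Thus $X_p\notin\calI$. If $B\notin\calI$, some $p$ forces $B\in\dot U$, and then $X_p\setminus B\in\calI$.
\end{proof}

\section{Indestructibility}\label{sec.indest}

A cardinal $\mu$ is \emph{indestructibly supercompact} if it is supercompact in every $\mu$-directed-closed forcing extension. Laver~\cite{Laver} showed that any supercompact $\mu$ can be made so by a $\mu$-c.c.\ forcing of size $\mu$. The following should be compared with \cite[Theorem A]{RS}, which develops a remark of Kunen and gives maximal $\mu$-free families on all cardinals of sufficiently large cofinality.

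\begin{thm}\label{indest}
Let $\mu$ be indestructibly supercompact. In every $\mu$-directed-closed forcing extension, the following are equivalent for all infinite cardinals $\kappa$:
\begin{enumerate}
\item $2^\kappa\in\spec(\mu,\kappa)$.
\item $\spec(\mu,\kappa)\neq\emptyset$.
\item $\cf(\kappa)\geq\mu$.
\end{enumerate}
\end{thm}

\begin{proof}
The hypothesis persists to such extensions, so we may argue in $V$. By Lemma~\ref{basic} it suffices to derive (1) from (3). Solovay's theorem that $\rho^{<\mu}=\rho$ for regular $\rho\geq\mu$ (see \cite[Chapter 20]{Jech}) gives $\kappa^{<\mu}=\kappa$. Hausdorff's construction of independent families then gives an array $\vec A$ indexed by $2^\kappa\times\mu$ with $|X_p|=\kappa$ for all $p$.

Let $g$ be $\Add(\mu,2^\kappa)$-generic. No sequences of length $<\mu$ are added, so the sets $X_p\setminus Y$, for conditions $p\subseteq g$ and $Y\in([\kappa]^{<\kappa})^V$, generate a proper $\mu$-complete filter in $V[g]$. Since $\mu$ is strongly compact in $V[g]$, this filter extends to a $\mu$-complete ultrafilter. Apply Lemma~\ref{name} to a name for its restriction to $V$. The resulting ideal has size at most $2^\kappa$, so Lemma~\ref{converse} applies.
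\end{proof}

\begin{cor}\label{many}
Relative to infinitely many supercompact cardinals, it is consistent that for some $\kappa$, $\spec(\mu,\kappa)\neq\emptyset$ for infinitely many uncountable $\mu$.
\end{cor}

\begin{proof}
By Apter~\cite{Apter}, there is a forcing extension in which every supercompact cardinal of the ground model is indestructibly supercompact. Take a regular $\kappa$ above infinitely many of them.
\end{proof}

\section{Thin sets and coding}\label{sec.thin}

From now on $\kappa$ is inaccessible. Limit ordinals are nonzero.

\begin{defi}\hfill
\begin{enumerate}
\item For a set $T\subseteq{}^{<\kappa}2$, let $[T]$ be the set of $x\in\ktwo$ such that $x\res\alpha\in T$ for all sufficiently large limit $\alpha<\kappa$.
\item $T$ is \emph{thin} if $|T\cap{}^\alpha2|\leq|\alpha|$ for stationarily many $\alpha<\kappa$.
\item A subset of $\ktwo$ is \emph{small} if it is contained in $[T]$ for some thin $T$.
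\item $(*)_\kappa$ is the statement that $\ktwo$ is the union of a $\subseteq$-chain of small sets.
\end{enumerate}
\end{defi}

Thinness is preserved by $\kappa$-closed forcing, and it passes down to inner models that contain $T$ and $V_\kappa$. The next proof is Silver's branch argument.

\begin{lem}\label{branch}
If $T$ is thin, then $\kappa$-closed forcing adds no new element to $[T]$.
\end{lem}

\begin{proof}
Suppose $r$ forces that $\dot y\in\ktwo$ is new and that $\dot y\res\alpha\in T$ for all limit $\alpha>\beta$. For $\sigma\in{}^{<\kappa}2$, build conditions $r_\sigma\leq r$, decreasing along branches, and $t_\sigma\in{}^{<\kappa}2$ with $r_\sigma\Vdash t_\sigma\subseteq\dot y$. Make $t_{\sigma^\frown0}$ and $t_{\sigma^\frown1}$ incomparable extensions of $t_\sigma$. At limits, take a lower bound of the conditions and the union of the nodes. For club many $\alpha$, all $t_\sigma$ with $\sigma\in{}^{<\alpha}2$ have length $<\alpha$. For such a limit $\alpha>\beta$, the $t_\sigma$ with $\sigma\in{}^\alpha2$ are $2^{|\alpha|}$ distinct members of $T\cap{}^\alpha2$. So $T$ is not thin.
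\end{proof}

We use one forcing both to make sets small and to diagonalize ideals. It is a version of almost disjoint coding, or of generalized Mathias forcing. Its use to define a given subset of $\ktwo$ exactly follows the generic tree coding of L\"ucke~\cite{Lucke}.

\begin{defi}
For $x\in\ktwo$ let $\hat x=\{x\res\alpha:\alpha<\kappa\text{ limit}\}$. Given $Y\subseteq\ktwo$ and $\calB\subseteq\p(\kappa)$, put $\calD=\{\hat x:x\in Y\}\cup\calB$. The conditions of $\bbM(Y,\calB)$ are triples $(\gamma,s,a)$ with $\gamma<\kappa$, $s\subseteq V_\gamma$ and $a\in[\calD]^{<\kappa}$. We let $(\gamma',s',a')\leq(\gamma,s,a)$ if
$$\gamma'\geq\gamma,\qquad s'\cap V_\gamma=s,\qquad a'\supseteq a,\qquad \Big(\bigcup a\Big)\cap(V_{\gamma'}\setminus V_\gamma)\subseteq s'.$$
The pair $(\gamma,s)$ is the \emph{stem} of the condition. The \emph{generic set} $Z\subseteq V_\kappa$ is the union of the second coordinates of the conditions in the generic filter.
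\end{defi}

A condition $q=(\gamma,s,a)$ can be extended to any height $\gamma'>\gamma$ by adding to $s$ only what the ordering requires. Let $q^+$ be this extension for $\gamma'=\gamma+1$. If $\gamma$ is a limit, then $\gamma$ and all members of ${}^\gamma2$ have rank $\gamma$. As no $\hat x$ contains an ordinal, $q^+$ then forces
\begin{equation}\label{min}
Z\cap{}^\gamma2=\{x\res\gamma:\hat x\in a\}\qquad\text{and}\qquad\gamma\in Z\leftrightarrow\gamma\in\bigcup(a\cap\calB).
\end{equation}

\begin{lem}\label{M}
$\bbM(Y,\calB)$ is $\kappa$-directed-closed and $\kappa^+$-c.c. It forces that $T=Z\cap{}^{<\kappa}2$ is thin, that $[T]=Y$, and that $B\subseteq^*Z\cap\kappa$ for all $B\in\calB$.
\end{lem}

\begin{proof}
The coordinatewise union of a directed set of size $<\kappa$ is a lower bound. There are $\kappa$ stems, and conditions with the same stem are compatible. By density, $Y\subseteq[T]$ and $B\subseteq^*Z\cap\kappa$ for $B\in\calB$.

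For the two remaining assertions we build, below an arbitrary condition, a decreasing sequence $q_n=(\gamma_n,s_n,a_n)$, $n<\omega$, with $\gamma_n$ strictly increasing. Let $q=(\gamma,s,a)$ be its union. If $\dot C$ names a club, arrange that $|a_n|\leq\gamma_{n+1}$ and that $q_{n+1}$ forces $\dot C$ to meet $[\gamma_n,\gamma_{n+1})$. By \eqref{min}, $q^+$ forces $\gamma\in\dot C$ and $|T\cap{}^\gamma2|\leq|\gamma|$. So $T$ is thin. If $\dot y$ names an element of $\ktwo\setminus Y$, arrange that $q_{n+1}$ forces $\dot y\res\gamma_{n+1}\neq x\res\gamma_{n+1}$ whenever $\hat x\in a_n$. Then $q^+$ forces $\dot y\res\gamma\notin T$. Since $\gamma$ can be made arbitrarily large, $\dot y$ is forced to lie outside $[T]$.
\end{proof}

A Laver function guesses a given set along \emph{some} embedding. We will also need a function that represents $S$ along \emph{every} relevant embedding.

\begin{lem}\label{coding}
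Assume GCH, and let $\kappa$ be supercompact, $\lambda$ a cardinal with $\cf(\lambda)>\kappa$, and $S\subseteq\lambda+1$. There is a $\kappa^+$-c.c.\ forcing extension $V$ in which $\kappa$ is supercompact, $2^\kappa=\lambda$, and there are an injective sequence $\vec x=\langle x_\xi:\xi\leq\lambda\rangle$ in $\ktwo$ and a partial function $d:\kappa\to V_\kappa$ such that:
\begin{enumerate}
\item Each value $d(\alpha)=(\vec x^{\,\alpha},S_\alpha)$ consists of an injective sequence in ${}^\alpha2$ and a subset of its domain.
\item If $j:V\to M$ is an elementary embedding, possibly in a generic extension of $V$, with critical point $\kappa$, $M$ transitive and $\p(\kappa)^M=\p(\kappa)^V$, then $j(d)(\kappa)=(\vec x,S)$.
\end{enumerate}
\end{lem}

\begin{proof}
For inaccessible $\alpha$, an injective sequence $\vec y=\langle y_\xi:\xi\leq\delta\rangle$ in ${}^\alpha2$, and $R\subseteq\delta+1$, let
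$$Y(\vec y,R)=\{0^\frown(y_\xi\oplus y_\eta):\xi\leq\eta\leq\delta\}\cup\{1^\frown y_\xi:\xi\in R\}\subseteq{}^\alpha2,$$
where $\oplus$ is interleaving. This set determines $(\vec y,R)$, and any transitive model of ZFC containing it can recover the pair.

Make $\kappa$ indestructible by Laver's forcing, force with $\Add(\kappa,\lambda)$, choose $\vec x$, and then force with $\bbM(Y(\vec x,S),\emptyset)$. In the resulting model $V$, $\kappa$ is supercompact, $2^\kappa=\lambda$, and $[T]=Y(\vec x,S)$ for some $T$. For inaccessible $\alpha<\kappa$, let $d(\alpha)$ be the pair $(\vec y,R)$, if there is one, such that $Y(\vec y,R)$ is the subset $[T\cap{}^{<\alpha}2]$ of ${}^\alpha2$. For $j$ as in (2) we have $j(T)\cap{}^{<\kappa}2=T$ and $[T]^M=[T]^V$. Hence $j(d)(\kappa)=(\vec x,S)$.
\end{proof}

\section{Counting Cohen sets}\label{sec.count}

In this section, $W$ is a model of ZFC in which $\kappa$ is inaccessible and $(*)_\kappa$ holds, and $g$ is $\Add(\kappa,\theta)$-generic over $W$. We work in $W[g]$, which has the same cardinals as $W$.

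\begin{defi}\hfill
\begin{enumerate}
\item A \emph{presentation} is a triple $(W',\theta',g')$ such that $W'\subseteq W[g]$ is an inner model of ZFC satisfying $(*)_\kappa$, $g'\in W[g]$ is $\Add(\kappa,\theta')$-generic over $W'$, and $\p(\kappa)^{W[g]}\subseteq W'[g']$.
\item A \emph{$g'$-support} of $y\in\ktwo$ is a set $u\in([\theta']^{\leq\kappa})^{W'}$ with $y\in W'[g'\res u]$.
\end{enumerate}
\end{defi}

For example, $(W,\theta,g)$ is a presentation. All the models in the definition have the same $V_\kappa$. By the chain condition, every $y\in\ktwo$ has a $g'$-support. If $u$ and $v$ are $g'$-supports of $y$, then so is $u\cap v$, because $g'\res(u\setminus v)$ and $g'\res(v\setminus u)$ are mutually generic over $W'[g'\res(u\cap v)]$.

\begin{lem}\label{support}
Let $(W',\theta',g')$ and $(W'',\theta'',g'')$ be presentations. There is $b\subseteq\theta'$ of size $\leq\kappa^+$ such that every $y\in\ktwo\cap W''$ has a $g'$-support contained in $b$.
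\end{lem}

\begin{proof}
First note that the members of a small set have a common $g'$-support. Indeed, a thin $T$ belongs to $W'[g'\res u]$ for some $u\in([\theta']^{\leq\kappa})^{W'}$, and it is thin there. The rest of the forcing is $\kappa$-closed, so $[T]\subseteq W'[g'\res u]$ by Lemma~\ref{branch}.

A set that is thin in $W''$ is thin in $W''[g'']$, and hence in $W[g]$. So $Y=\ktwo\cap W''$ is the union of a chain of small sets. If this chain has a cofinal subchain of size $\leq\kappa^+$, take a common support for each of its members and let $b$ be their union.

Otherwise, every subset of $Y$ of size $\kappa^+$ is small. Suppose no $b$ works. Recursively choose $y_i\in Y$ and a $g'$-support $u_i$ of $y_i$, for $i<\kappa^+$, so that $y_i$ has no $g'$-support contained in $b_i=\bigcup_{k<i}u_k$. Let $u$ be a common support of all the $y_i$. Since $|u|\leq\kappa$, there is $i$ with $u\cap b_{i+1}=u\cap b_i$. Then $u\cap u_i$ is a support of $y_i$ contained in $b_i$, a contradiction.
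\end{proof}

\begin{thm}\label{count}
Suppose that $W\models\cf([\rho]^\kappa,\subseteq)\leq\rho^+$ for all cardinals $\rho\geq\kappa$. Let $(W',\theta',g')$ be a presentation, where $\theta$ and $\theta'$ are cardinals of $W$ in $(\kappa,\lambda]$. If $W\cap W'$ contains an injective sequence $\vec x=\langle x_\xi:\xi\leq\lambda\rangle$ in $\ktwo$, then $\theta=\theta'$.
\end{thm}

\begin{proof}
A sequence $\langle\xi_i:i<\kappa\rangle$ of ordinals below $\lambda$ can be coded by the element of $\ktwo$ that merges the $x_{\xi_i}$ through G\"odel pairing. Coding and decoding can be done in any inner model containing $\vec x$. After choosing enumerations, we likewise get codes for subsets of $\lambda$ of size $\leq\kappa$, for nice names for elements of $\ktwo$ in either Cohen forcing, for restrictions $g\res u$ with $|u|\leq\kappa$, and for sequences of at most $\kappa$ such objects. In particular, all these objects belong to $W'[g']$.

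We first show $\theta\leq\theta'$. By Lemma~\ref{support}, some subset of $\theta$ of size $\leq\kappa^+$ contains a $g$-support for every member of $\ktwo\cap W'$. By the $\kappa^+$-c.c., we can enlarge it to a set $c\subseteq\theta$ in $W$, of size $\leq\theta'$, such that $g'\in W[g\res c]$. Every $y\in\ktwo$ is the value under $g'$ of a nice name in $W'$. That name has a code in $\ktwo\cap W'$, so it belongs to $W[g\res c]$, and therefore so does $y$. Applying this to the Cohen sets $g(\xi,\cdot)$ gives $c=\theta$.

Now assume towards a contradiction that $\theta<\theta'$. By Lemma~\ref{support}, fix $b\subseteq\theta'$ of size $\leq\theta$ containing a $g'$-support for every member of $\ktwo\cap W$.

\emph{Case 1: $\cf(\theta)\geq\kappa$.} In $W$, every cardinal $\rho\in[\kappa,\theta)$ satisfies $\rho^{<\kappa}\leq\cf([\rho]^\kappa,\subseteq)\cdot\kappa^{<\kappa}\leq\theta$. Thus $|\Add(\kappa,\theta)|=\theta$, and every set of ordinals in $W[g]$ is a union of $\theta$ sets from $W$. For some $\epsilon<2$, the set $\{\eta\in\theta'\setminus b:g'(\eta,0)=\epsilon\}$ has size $>\theta$, so it has a subset $e\in W$ of size $\kappa$. As $e$ has a code in $W$, we get $e\in W'[g'\res u]$ for some $u\subseteq b$ in $W'$. But $e\cap u=\emptyset$, so by genericity over $W'[g'\res u]$, the function $g'(\cdot,0)$ is not constant on $e$. This is a contradiction.

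\emph{Case 2: $\cf(\theta)=\delta<\kappa$.} In $W$ there is $\calC\subseteq[\theta]^\kappa$ of size $\leq\theta$ such that every bounded subset of $\theta$ of size $\leq\kappa$ is contained in a member of $\calC$. For $u\in\calC$ fix a code $z_u$ of $g\res u$. Enlarge $b$, keeping $|b|\leq\theta$, so that it contains a $g'$-support of each $z_u$.

Pick $\eta\in\theta'\setminus b$ and let $y=g'(\eta,\cdot)$. Write $y=\tau^g$ for a nice name $\tau\in W$, and let $z\in W$ be a code of $\tau$. The coordinates mentioned in $\tau$ are covered by some sets $u_i\in\calC$, $i<\delta$. Thus $y$ can be computed from $\vec x$, $z$ and $\langle z_{u_i}:i<\delta\rangle$. Choose $g'$-supports $v\subseteq b$ of $z$ and $v_i\subseteq b$ of $z_{u_i}$. The sequence $\langle v_i:i<\delta\rangle$ lies in $W'[g']$, and hence in $W'$ by $\kappa$-closure. So $w=v\cup\bigcup_{i<\delta}v_i$ is in $W'$. Similarly, $\langle z_{u_i}:i<\delta\rangle$ lies in $W'[g']$ and its terms lie in $W'[g'\res w]$, so it belongs to $W'[g'\res w]$. Therefore $y\in W'[g'\res w]$. This is impossible, since $\eta\notin w$.
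\end{proof}

\section{The spectrum}\label{sec.spectrum}

\begin{thm}\label{main}
Assume GCH. Let $\kappa$ be supercompact, let $\lambda$ be a cardinal with $\cf(\lambda)>\kappa$, and let $S$ be a set of cardinals in $(\kappa,\lambda]$. There is a $\kappa^+$-c.c.\ forcing extension in which $\kappa$ is inaccessible, $2^\kappa=\lambda$, and $\spec(\kappa,\kappa)=S$.
\end{thm}

The proof occupies this section. To obtain ideals with few generators, we adapt the master condition method that gives measures with small bases. That method is due to D\v{z}amonja and Shelah~\cite{DS} and was developed in \cite{GS,BFFM}; see \cite{BG} for an account that includes unpublished work of Carlson. We also restrict a poset to a chain of elementary submodels, as is done in~\cite{GKMS}. The idea of limiting the embeddings of an extension through the choice of a preparation goes back to Hamkins~\cite{Ham98,Ham01}.

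\subsection{The forcing}

Let $V$, $\vec x$ and $d$ be given by Lemma~\ref{coding}. By~\cite{Laver}, there is in $V$ a function $\ell:\kappa\to V_\kappa$ such that for every set $z$ and every sufficiently large cardinal $\chi$, some $j:V\to M$ with critical point $\kappa$ satisfies $j(\kappa)>\chi$, ${}^\chi M\subseteq M$ and $j(\ell)(\kappa)=z$.

Define an Easton-support iteration $\bbP$ of length $\kappa$ as follows. Stage $0$ adds a Cohen real. Call an inaccessible $\alpha\in\dom d$ \emph{active} if $\ell[\alpha]\subseteq V_\alpha$ and $\ell(\alpha)$ is a triple $(\dot\bbQ^\alpha,\theta_\alpha,\chi_\alpha)$ such that:
\begin{enumerate}
\item $\theta_\alpha\in S_\alpha$.
\item $\bbP_\alpha$ forces that $\alpha$ is inaccessible and that $\dot\bbQ^\alpha$ is an $\alpha$-closed poset forcing $(*)_\alpha$.
\end{enumerate}
At an active $\alpha$ we force with $\bbQ^\alpha\times\Add(\alpha,\theta_\alpha)$, and we write $g_\alpha$ for the generic of the second factor. All other stages are trivial. By the usual facts about Easton iterations, $\bbP\subseteq V_\kappa$ is $\kappa$-c.c.\ and keeps $\kappa$ inaccessible, and the part of $\bbP$ beyond any stage is $\beta$-closed, where $\beta$ is the next active stage.

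Let $G\subseteq\bbP$ be generic. For $\xi<\lambda$ and $\nu<\kappa$, let $A_{\xi,\nu}$ be the set of active $\alpha>\nu$ such that
$$(\exists\zeta<\theta_\alpha)\quad x^\alpha_\zeta=x_\xi\res\alpha\ \text{ and }\ g_\alpha(\zeta,\nu)=1.$$
Write $\vec A\res\theta$ for $\langle A_{\xi,\nu}:\xi<\theta,\nu<\kappa\rangle$.

In $V[G]$, let $\Lambda=(2^\lambda)^+$. Let $\langle\bbQ_\xi:\xi\leq\Lambda\rangle$ be the ${<}\kappa$-support iteration that forces at stage $\xi$ with $\bbM(\ktwo,\calB_\xi)$, as computed at that stage, where $\calB_\xi$ is a family of at most $\lambda$ subsets of $\kappa$ supplied by bookkeeping. Put $\bbQ=\bbQ_\Lambda$.

This iteration is $\kappa$-closed, as are its tails. It is also $\kappa^+$-c.c. To see this, given $q_0$, choose $q_{n+1}\leq q_n$ such that $q_{n+1}\res\xi$ decides the stem of $q_n(\xi)$ for each $\xi$ in the support of $q_n$. Taking unions coordinatewise, we get a condition below $q_0$ all of whose stems are check names. Among any $\kappa^+$ such conditions, the $\Delta$-system lemma gives two with the same stems on their common support, and these are compatible.

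Since $\Lambda^\lambda=\Lambda$, we may take $|\bbQ|=\Lambda$ and arrange that every family of at most $\lambda$ subsets of $\kappa$ in the final model is some $\calB_\xi$. Let $H\subseteq\bbQ$ be generic over $V[G]$, let $H_\xi$ be its restriction to $\bbQ_\xi$, and let $Z_\xi$ be the generic set added at stage $\xi$. By Lemma~\ref{M}, each $\ktwo\cap V[G][H_\xi]$ is small in $V[G][H]$. Hence in $V[G][H]$, $(*)_\kappa$ holds and every subset of $\ktwo$ of size $\leq\lambda$ is small.

\subsection{Realizing the cardinals in $S$}

\begin{lem}\label{ideals}
For each $\theta\in S$, there is in $V[G][H]$ an ideal $\calI_\theta$ that fits $\vec A\res\theta$, such that any $\lambda$ members of $\calI_\theta$ are almost contained in a single member.
\end{lem}

\begin{proof}
Take a sufficiently large regular $\chi>\Lambda$ and $j:V\to M$ as above with $j(\ell)(\kappa)=(\dot\bbQ,\theta,\chi)$. By Lemma~\ref{coding}, $j(d)(\kappa)=(\vec x,S)$. By the closure of $M$, the model $M[G]$ agrees that $\bbQ$ is $\kappa$-closed and forces $(*)_\kappa$, whatever the generic $G$. So $\kappa$ is active in $j(\bbP)$, and the forcing at that stage is $\bbQ\times\Add(\kappa,\theta)$. There is no active stage in $(\kappa,\chi]$.

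Let $g$ be $\Add(\kappa,\theta)$-generic over $V[G][H]$. Put $V^*=V[G][H\times g]$ and $M^*=M[G][H\times g]$, so that $M^*$ is closed under $\chi$-sequences in $V^*$. Let $\bbR\in M^*$ be the remainder of $j(\bbP)$, and for $\xi<\Lambda$ let $\bbR_\xi=\bbR*j(\dot\bbQ_\xi)$. These posets are initial segments of one iteration, and each is $\chi^+$-closed in $V^*$. If $K*L\subseteq\bbR_\xi$ is generic over $V^*$, then $M^*[K*L]$ is closed under $\chi$-sequences in $V^*[K*L]$, and $j$ lifts to $j:V[G]\to M^*[K]$. Since $j(x_\eta)\res\kappa=x_\eta$ and $\vec x$ is injective,
\begin{equation}\label{read}
\kappa\in j(A_{\eta,\nu})\iff g(\eta,\nu)=1\qquad(\eta<\theta,\ \nu<\kappa).
\end{equation}

Call $r\in\bbR_\xi$ a \emph{master condition} if it forces $j[H_\xi]\subseteq L$. Below such a condition, $j$ lifts further to $j:V[G][H_\xi]\to M^*[K*L]$. In $V^*$ we construct a decreasing sequence of master conditions $r_\xi\in\bbR_\xi$, $\xi<\Lambda$, such that:
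\begin{enumerate}
\item[(a)] $r_\xi$ decides ``$\kappa\in j(B)$'' for every $B\subseteq\kappa$ in $V[G][H_\xi]$.
\item[(b)] $r_{\xi+1}$ forces that if $\kappa\in j(Z_\xi)$, then $\kappa\in j(B)$ for some $B\in\calB_\xi$.
\end{enumerate}
Clause (a) concerns at most $\Lambda$ sets, so any master condition can be extended to satisfy it. At $\xi=0$ every condition is a master condition.

At a limit $\xi$, we claim that any lower bound in $\bbR_\xi$ of the earlier conditions is a master condition. Let $K*L$ contain it, and let $q\in H_\xi$. Then $j(q\res\eta)\in L$ for all $\eta<\xi$. By closure and genericity, these conditions have a common lower bound in $L$. The support of $j(q)$ is the pointwise image of the support of $q$, so this lower bound is below $j(q)$. Thus $j(q)\in L$.

For the successor step, let $K*L\subseteq\bbR_\xi$ be generic with $r_\xi\in K*L$. Let $\bbM$ be the iterand at stage $\xi$, and let $\calD$ be the family in its definition. The set $j[\calD]$ belongs to $M^*[K*L]$ and has size $<j(\kappa)$ there. Hence
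$$m=(\kappa,Z_\xi,j[\calD])$$
is a condition in $j(\bbM)$. If $(\gamma,s,a)$ is in the generic filter at stage $\xi$, then its image under $j$ is $(\gamma,s,j[a])$. We have $Z_\xi\cap V_\gamma=s$, and $j(D)\cap(V_\kappa\setminus V_\gamma)=D\setminus V_\gamma\subseteq Z_\xi$ for $D\in a$. So $m$ is below this image. It follows that $r_\xi$ followed by a name for $m^+$ is a master condition in $\bbR_{\xi+1}$. By \eqref{min} it satisfies (b). Extend it to satisfy (a).

Let $U$ be the set of $B\subseteq\kappa$ such that, for some $\xi$, $B\in V[G][H_\xi]$ and $r_\xi\Vdash\kappa\in j(B)$. A lift below $r_\xi$ restricts to a lift below $r_\eta$ for each $\eta<\xi$, so the decisions cohere. Thus $U\cap V[G][H_\xi]$ is the ultrafilter derived from any lift below $r_\xi$. Any sequence of fewer than $\kappa$ sets from $\p(\kappa)^{V[G][H]}$ that lies in $V^*$ belongs to some $V[G][H_\xi]$. So $U\in V^*$ is a $\kappa$-complete ultrafilter on $\p(\kappa)^{V[G][H]}$ containing no bounded set. By \eqref{read}, $A_{\eta,\nu}\in U$ iff $g(\eta,\nu)=1$. By (b), $\calB_\xi\cap U=\emptyset$ implies $Z_\xi\cap\kappa\notin U$.

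Since $g$ was arbitrary, $V[G][H]$ has an $\Add(\kappa,\theta)$-name $\dot U$ that is forced to have these properties. Let $\calI_\theta$ be the ideal given by Lemma~\ref{name}. Any subfamily of $\calI_\theta$ of size $\leq\lambda$ is some $\calB_\xi$, and it is forced to be disjoint from $\dot U$. Then $Z_\xi\cap\kappa\in\calI_\theta$, and this set almost contains every member of $\calB_\xi$.
\end{proof}

Our model lies between $V[G]$ and $V[G][H]$. Work in $V[G]$, where $\lambda^\kappa=\lambda$, and fix $\bbQ$-names $\dot\calI_\theta$ for the ideals above. For a large regular $\Omega$, choose an increasing chain $\langle E_i:i<\kappa^+\rangle$ of elementary submodels of $\mathcal H(\Omega)$, each of size $\lambda$ and closed under $\kappa$-sequences, with $E_i\in E_{i+1}$ and
$$(\lambda+1)\cup V_\kappa\cup\{\bbQ,\langle\dot\calI_\theta:\theta\in S\rangle\}\subseteq E_0.$$
The union $E$ is also closed under $\kappa$-sequences. By elementarity, $\bbQ\cap E$ is $\kappa$-closed and its antichains are antichains of $\bbQ$. A maximal antichain of $\bbQ\cap E$ therefore has size $\leq\kappa$, belongs to $E$, and is maximal in $\bbQ$. So $H\cap E$ is generic for $\bbQ\cap E$. Let
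$$W=V[G][H\cap E].$$
In $W$, $\kappa$ is inaccessible and $2^\kappa=\lambda$. Moreover, $W$ is a $\kappa^+$-c.c.\ extension of the original model of GCH. Hence cardinals and cofinalities $\geq\kappa$ are preserved, and $W\models\cf([\rho]^\kappa,\subseteq)\leq\rho^+$ for all cardinals $\rho\geq\kappa$.

\begin{lem}\label{in}
In $W$, $(*)_\kappa$ holds and $S\subseteq\spec(\kappa,\kappa)$.
\end{lem}

\begin{proof}
Let $P_i=\p(V_\kappa)\cap E_i[H]$. Its members are the values of the nice names in $E_i$ for subsets of $V_\kappa$. Such a name has size $\leq\kappa$, so it is a $(\bbQ\cap E)$-name. Conversely, every nice $(\bbQ\cap E)$-name for a subset of $V_\kappa$ lies in some $E_i$. Thus $\langle P_i:i<\kappa^+\rangle$ belongs to $W$, and its union is $\p(V_\kappa)^W$. Also $|P_i|\leq\lambda$, and
$$P_i\in E_{i+1}[H]\prec\mathcal H(\Omega)^{V[G][H]}.$$
By elementarity, $P_{i+1}$ contains a set $T$ that is thin in $V[G][H]$ and satisfies $\ktwo\cap P_i\subseteq[T]$. This $T$ is thin in $W$, so $(*)_\kappa$ holds in $W$.

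Let $\theta\in S$ and $\calJ=\calI_\theta\cap W$. For each nice name $\dot B\in E$ for a subset of $\kappa$, there is a maximal antichain in $E$, and hence included in $E$, that decides ``$\dot B\in\dot\calI_\theta$''. So $\dot B^H\in\calI_\theta$ iff some member of $H\cap E$ forces this in $\bbQ$. It follows that $\calJ\in W$. The sets $X_p$ all lie in $V[G]$, so $\calJ$ fits $\vec A\res\theta$ in $W$.

By elementarity and Lemma~\ref{ideals}, some $C_i\in\calJ\cap P_{i+1}$ almost contains every member of $\calJ\cap P_i$. Choose such sets in $W$. Then $\{C_i\cup\gamma:i<\kappa^+,\gamma<\kappa\}$ is cofinal in $\calJ$. Since $\kappa^+\leq\theta$, Lemma~\ref{converse} gives $\theta\in\spec(\kappa,\kappa)$.
\end{proof}

\subsection{Omitting the other cardinals}

We use the following case of the Key Lemma of Hamkins~\cite{Ham01}: after adding a Cohen real to $V$ and then forcing with a countably closed poset, every subset of $\kappa$ whose proper initial segments all lie in $V$ is itself in $V$.

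\begin{lem}\label{out}
In $W$, $\spec(\kappa,\kappa)\subseteq S$.
\end{lem}

\begin{proof}
Let $\theta\in\spec(\kappa,\kappa)^W$, and let $g$ be $\Add(\kappa,\theta)$-generic over $W$. By Lemma~\ref{basic} and the comment after it, $\kappa<\theta\leq\lambda$, and there is $j:W\to N\subseteq W[g]$ with critical point $\kappa$ and $\p(\kappa)^{W[g]}\subseteq N$. Let $M=\bigcup_\alpha j(V_\alpha^V)$. Then $j\res V:V\to M$ is elementary and $N=M[j(G)][j(H\cap E)]$.

Since $j$ fixes $V_\kappa^W$ pointwise, $V_\kappa^M=V_\kappa^V$. Every $B\subseteq\kappa$ in $V$ equals $j(B)\cap\kappa$, so it is in $M$. Conversely, if $B\subseteq\kappa$ is in $M$, its proper initial segments are in $V$. The forcing leading from $V$ to $W[g]$ has the form required by Hamkins's lemma, so $B\in V$. Thus $M$ and $V$ have the same subsets of $\kappa$, and hence the same subsets of $V_\kappa^V$. By Lemma~\ref{coding}, $j(d)(\kappa)=(\vec x,S)$. In particular $\vec x\in M$.

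The first $\kappa$ stages of $j(\bbP)$ form $\bbP$, and the corresponding part of $j(G)$ is $G$. By closure, neither the stages of $j(\bbP)$ above $\kappa$ nor $j(\bbQ\cap E)$ add subsets of $\kappa$. So every subset of $\kappa$ in $W[g]$ has appeared once stage $\kappa$ is complete. If that stage were trivial, $g(0,\cdot)$ would have a nice $\bbP$-name in $M$. This name is a subset of $V_\kappa^V$, so we would get $g(0,\cdot)\in V[G]$, which is false.

Thus $\kappa$ is active in $j(\bbP)$. The generic at stage $\kappa$ has the form $H'\times g'$, where $W'=M[G][H']$ satisfies $(*)_\kappa$ and $g'$ is $\Add(\kappa,\theta')$-generic over $W'$. Since $j(d)(\kappa)=(\vec x,S)$, we have $\theta'\in S$. Now $(W',\theta',g')$ is a presentation and $\vec x\in W\cap W'$. By Theorem~\ref{count}, $\theta=\theta'\in S$.
\end{proof}

Lemmas~\ref{in} and~\ref{out} complete the proof of Theorem~\ref{main}.

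\begin{cor}
Relative to a supercompact cardinal, each of the following is consistent for an inaccessible $\kappa$:
\begin{enumerate}
\item $\kappa^+<\fri_\kappa(\kappa)<2^\kappa$ and $2^\kappa\notin\spec(\kappa,\kappa)$.
\item $\spec(\kappa,\kappa)$ is infinite and has no largest element.
\item $\fri_\kappa(\kappa)$ has countable cofinality.
\end{enumerate}
\end{cor}

\begin{proof}
We may assume GCH. Let $\lambda=\kappa^{+\omega+1}$, and let $S$ be $\{\kappa^{++}\}$, $\{\kappa^{+n}:0<n<\omega\}$ and $\{\kappa^{+\omega}\}$ respectively.
\end{proof}

\section{Restrictions}\label{sec.restr}

Although the spectrum is arbitrary, a value below $2^\kappa$ has consequences below $\kappa$. We obtain them by applying to a generic ultrapower the classical arguments of Scott and Kunen about the failure of GCH at a measurable cardinal.

\begin{thm}\label{lower}
Suppose $\kappa$ is regular uncountable, $\spec(\kappa,\kappa)\neq\emptyset$ and $2^\kappa>\kappa^+$. (This holds if $\fri_\kappa(\kappa)<2^\kappa$.) Then:
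\begin{enumerate}
\item $2^\alpha>\alpha^+$ for unboundedly many cardinals $\alpha<\kappa$.
\item There is a transitive set model of ZFC with a measurable cardinal.
\end{enumerate}
\end{thm}

\begin{proof}
Take $j:V\to N\subseteq V[g]$ as after Lemma~\ref{basic}. Since $\p(\kappa)^V\subseteq N$ and $V[g]$ has the same cardinals as $V$, we have
$$(\kappa^+)^N<(\kappa^{++})^V\leq(2^\kappa)^N<j(\kappa).$$
So GCH fails at $\kappa$ in $N$, and (1) follows by elementarity.

For (2) we use the following facts (see \cite{Kunen70} and \cite[Chapter 19]{Jech}). As $\kappa$ carries a nontrivial $\kappa$-complete $\kappa^+$-saturated ideal, there is an inner model $L[U]$ in which $U$ is a normal measure on $\kappa$, and this model satisfies GCH. Let $\langle\kappa_n:n<\omega\rangle$ be the critical points of its iteration, with supremum $\kappa_\omega$. Then $\kappa_\omega<(\kappa^{++})^{L[U]}$. The $\omega$-th iterate is $L[F]$, where $F$ is the filter on $\kappa_\omega$ generated by the tails of this sequence, and $\kappa_\omega$ is measurable there.

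The sequence belongs to $N$, so $N$ constructs the same model $L[F]$. Also $\kappa_\omega<j(\kappa)$. By elementarity, there are $F'\in V$ and $\rho<\kappa$ such that $\rho$ is measurable in $L[F']$. Since $\kappa$ is inaccessible, $V_\kappa\cap L[F']$ is the required model.
\end{proof}

\begin{remark}\label{sacks}
In \cite[Theorem 28]{EF}, the inequality $\fri_\kappa(\kappa)<2^\kappa$ is derived from a measurable cardinal by forcing with a large product of $\kappa$-Sacks forcing over a model of GCH. That product preserves GCH below $\kappa$, so by (1) the extension has no $(\kappa,\kappa)$-mif. Thus the preservation result \cite[Lemma 27]{EF} fails as stated, and by (2) no other construction from one measurable cardinal can replace it. The second assertion of \cite[Theorem 28]{EF} relies on the same lemma. It says that, relative to a supercompact cardinal, one can have $\kappa^+<2^\kappa$ with both cardinals in $\spec(\kappa,\kappa)$. This assertion is true, as a special case of Theorem~\ref{main}. None of our arguments uses these two results of~\cite{EF}.
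\end{remark}

\section{Questions}\label{sec.q}

\begin{enumerate}
\item What is the exact consistency strength of $\fri_\kappa(\kappa)<2^\kappa$ for an uncountable $\kappa$?
\item Which sets can equal $\spec(\kappa,\kappa)$ while $\kappa$ is supercompact? By Theorem~\ref{indest}, an indestructibly supercompact $\kappa$ must have $2^\kappa$ in its spectrum.
\item The second question of \cite{EF} remains open for $\mu<\kappa$. In particular, can $\spec(\omega_1,\kappa)$ be infinite?
\end{enumerate}

\end{document}
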